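\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mL}{\mathfrak{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Fundamental algebras and linearization]
{Fundamental algebras of partial differential equations and their linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coverings of PDEs, fundamental Lie algebras, zero-curvature representations, B\"acklund transformations}
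\subjclass{37K30, 37K35, 35A27}

\begin{abstract}
Igonin showed that the coverings of certain PDEs in two independent variables are governed by Lie algebras analogous to the fundamental group. We consider all analytic systems without first integrals in $n\ge2$ independent variables, including underdetermined and overdetermined ones. We define a coordinate-free Lie algebra $\pi$ whose open subalgebras correspond bijectively to germs of irreducible coverings, and we compute it from the linearization $M$, a module over the ring $\CD$ of total differential operators. If $\Ext^{n-1}_\CD(M,\CD)$ has finite dimension $r$, then at very general points $\pi$ has dimension exactly $r$, and one zero-curvature representation produces all coverings. In general, $\pi$ is an extension, by a finite-dimensional ideal, of the algebra of a quotient system whose solutions depend on functions of at most one variable.

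For systems with finite $r$ this gives a necessary and sufficient condition for the existence of a B\"acklund transformation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{differential covering} of rank $m$ of a system of PDEs $\CE$ is given locally by additional equations
\[
\frac{\partial w}{\partial x_i}=A_i(x,u,u_\sigma,\dots,w),\qquad w=(w^1,\dots,w^m),\quad i=1,\dots,n,
\]
that are compatible modulo $\CE$. For example, the Riccati equation $w_x=u+w^2$ and its time counterpart define a covering of the KdV equation. Potentials and zero-curvature representations (ZCRs) define coverings as well, and a B\"acklund transformation is a pair of coverings with a common total space \cite{KV}.

Igonin \cite{Ig06} proved that, for equations in two variables whose coverings admit a suitable canonical form, coverings correspond to actions of a tower of \emph{fundamental algebras}. He found this form for three scalar evolution equations and conjectured that the algebras do not depend on coordinates. Later, algebras of this kind were defined by generators and relations for all $(1+1)$-dimensional evolution systems \cite{Ig12,IM}. A construction for arbitrary analytic systems is the subject of the preprint \cite{IgP}, for which we rely on its abstract and on the account in \cite{Ig12}. In these works the structure of the algebras is found by solving the compatibility conditions for particular classes of equations. At the other extreme, Marvan \cite{Ma} showed that determined systems in three or more variables have only trivial ZCRs. The general problem of a fundamental algebra and a universal covering is discussed by Vinogradov in \cite{Vi}.

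We show that the fundamental algebra of a general system is controlled by its linearization $M$. Say that a module has \emph{class} at most one if its Hilbert function grows at most linearly. For $M$ this is the algebraic way of saying that the general solution depends on functions of at most one variable, as it does for evolution equations in $1+1$ dimensions. For systems without first integrals the following holds at very general points.
\begin{itemize}
\item There is a coordinate-free Lie algebra $\pi(\CE,a)$ whose open subalgebras are in bijection with germs of irreducible analytic coverings (Theorem~\ref{galois}).
\item If $M$ has no nonzero submodule of class at most one, then
\[
\dim\pi(\CE,a)=\dim\Ext^{n-1}_\CD(M,\CD)<\infty .
\]
The $\Ext$ module is the adjoint module of a universal ZCR, and all coverings come from actions of the Lie algebra of this ZCR (Theorem~\ref{main}).
\item Every system maps onto a germ $\CE_1$ of class at most one in such a way that $\pi(\CE,a)\to\pi(\CE_1,a_1)$ is surjective. The dimension of the kernel is bounded by that of an explicit $\Ext$ module (Theorem~\ref{reduction}).
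\end{itemize}

The last two statements are the main results. The essential point in the second is that equality holds. For an evolution equation, a solution of the adjoint linearized system need not come from a conservation law, because of the Helmholtz condition. We prove that when the $\Ext$ module is finite-dimensional, all such nonlinear conditions hold automatically. Marvan's theorem corresponds to the case where the module is zero. The third statement shows that infinite-dimensional fundamental algebras arise only from systems of class one.

Several ingredients are known. The definition of $\pi$ follows Grothendieck's idea of a fibre functor and uses Weil prolongations \cite{KMS}. The computation of horizontal cohomology from a resolution of $M$ is due to Marvan and Verbovetsky \cite{Ma,Ve}. The filtration by class is the purity filtration of the linear theory, see \cite{Po}. The quotient $\CE_1$ is a version of a term in Chrastina's composition series of a diffiety \cite{Ch}, and Lemma~\ref{radial} is the local triviality of transitive Lie algebroids \cite{Mac}. We prove these facts in the form we need.

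All results are local. We do not compute the algebras of new equations of class one, and the conjecture of \cite{Ig06} is confirmed only after completion (Remark~\ref{compare}).

\section{Basics}

\subsection{Equations and germs}

Everything is complex-analytic. An \emph{equation} is a connected open subset of the infinite prolongation of a system of PDEs, under the regularity assumptions of \cite{Ig06}. A subset is \emph{thin} if locally it is the preimage of a proper analytic subset of a finite jet manifold. A property holds at \emph{very general} points if locally it holds outside a countable union of thin sets. Such points are dense by Baire's theorem.

A \emph{germ} $(\CE,a)$ is given by a finite or infinite sequence of coordinates $z_1,z_2,\dots$ vanishing at $a$ and by an involutive distribution of finite rank $n$. Let $\CE^l$ be the germ of the manifold with coordinates $z_1,\dots,z_l$. The ring of functions $R=\bigcup_l\Com\{z_1,\dots,z_l\}$ is factorial, and $K$ denotes its field of fractions. The distribution has a commuting frame $D_1,\dots,D_n$ with $D_ix_j=\delta_{ij}$, where the $x_j$ are among the coordinates. A \emph{morphism} of germs preserves base points and maps distribution into distribution. The ranks of the two distributions may differ.

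Let $\Lambda^1$ be the space of $1$-forms over $K$. Let $M_R$ be the free $R$-module of $1$-forms vanishing on the $D_i$, and put $M=K\otimes M_R$. The $D_i$ act on forms by Lie derivatives, and
\[
d=\sum dx_i\wedge D_i+\delta ,
\]
where the vertical differential $\delta$ commutes with the $D_i$. Thus $M$ is a module over $\CD=K[D_1,\dots,D_n]$, called the \emph{linearization}. Neither $\CD$ nor $M$ depends on the frame. For an equation with unknowns $u^j$, the finitely many forms $\delta u^j$ generate $M_R$ over $R[D_1,\dots,D_n]$.

For an equation we also use the field $K_U$ generated by the functions on the preimage $U$ of a small ball in a finite jet manifold. It embeds in the field $K$ of every point of $U$.

\subsection{Coverings}

A \emph{covering} $\tau$ of a germ is a germ $\tilde\CE=\CE\times W$ at a point $(a,0)$ with commuting fields $\tilde D_i=D_i+A_i$, where $W$ is finite-dimensional and the $A_i$ are vertical. Objects attached to $\tilde\CE$ carry a tilde. We put $V_\tau=T_0W$. Morphisms of coverings are morphisms of germs over $\CE$, and $\tau\times\sigma$ is the fibre product. There is an exact sequence of modules
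\begin{equation}\label{seq}
0\to\tilde K\otimes M\to\tilde M\to Q_\tau\to0,\qquad\dim Q_\tau=\dim W .
\end{equation}

A \emph{subequation} is a germ $Z$ at the base point defined by finitely many functions that have independent differentials and generate an ideal stable under the $D_i$. These differentials span a submodule of $K_Z\otimes_RM_R$ of dimension $\operatorname{codim}Z$, the \emph{conormal module}. A germ is \emph{irreducible} if it has no subequation of positive codimension. A covering is irreducible if its total space is.

The first $l$ components of the $D_i$ involve finitely many coordinates beyond $z_l$. Give these coordinates constant values $c$ in a small polydisc. We obtain vector fields $X_{i,c}$ on $\CE^l$, which generate a Lie algebra $\mL_l$. By the identity theorem, its span at a point does not change when the polydisc shrinks. For a covering we use $\CE^l\times W$ in place of $\CE^l$.

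\begin{lemma}\label{irr}
A germ is irreducible if and only if $\mL_l$ spans $T_a\CE^l$ for all $l$. For an irreducible germ the following holds.
\begin{enumerate}
\item Every covering $\tau$ has a smallest subequation $\tau^\circ$, which is an irreducible covering.
\item A morphism to an irreducible covering is a submersion. There is at most one morphism from an irreducible covering to a given covering.
\item A finitely generated ideal of $R$ stable under the $D_i$ is $0$ or $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A submanifold of $\CE^l$ defines a subequation exactly when all $X_{i,c}$ are tangent to it. By Nagano's theorem \cite{Na}, there is a smallest such submanifold through $a$, the orbit, and its tangent space is the span of $\mL_l$. This gives the criterion.

(1) The fields $\tilde X_{i,c}$ project to $X_{i,c}$, so their orbit $Z_l\subset\CE^l\times W$ maps submersively to $\CE^l$. The preimages of the $Z_l$ in $\tilde\CE$ form a decreasing sequence of subequations of codimension at most $\dim W$. The sequence stabilizes, and every subequation contains one of its terms.

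(2) For large $l$ a morphism relates the fields $\tilde X_{i,c}$ of the two coverings. So the image of its differential contains the span of $\tilde\mL_l$ in the target. If $\tau$ is irreducible, the graph of a morphism $\tau\to\sigma$ is an irreducible subequation of $\tau\times\sigma$, and hence equals $(\tau\times\sigma)^\circ$.

(3) Let the generators be functions on $\CE^l$. Substituting $c$ shows that the ideal they generate on $\CE^l$ is stable under $\mL_l$. If a nonzero element of this ideal vanishes at $a$, some field of $\mL_l$ lowers its order of vanishing.
\end{proof}

\subsection{Modules over $\CD$}

From now on $n\ge2$ whenever modules are discussed. Tensor products are taken over $K$, with the Leibniz action, and $\dim$ means dimension over $K$. The symbols $\Hom$ and $\Ext$ refer to $\CD$, and $\pd$ is projective dimension.

Let $\CD_k$ consist of the operators of order at most $k$. If $Y$ is generated by a finite-dimensional subspace $Y_0$, its \emph{class} $\cl Y$ is the degree of the polynomial that equals $\dim\CD_kY_0$ for large $k$. Class $0$ means finite dimension. Let $Y_{(e)}$ be the largest submodule of class at most $e$. Put
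\[
N^jY=\Ext^j(Y,\CD),
\]
made into a left module by the formal adjoint $*$.

We use the following standard facts, obtained by passing to associated graded modules \cite[Ch.~2]{Bj}. The ring $\CD$ is Noetherian of global dimension at most $n$. For finitely generated $Y$,
\[
\cl N^jY\le n-j,\qquad N^jY=0\quad\text{for }j<n-\cl Y,
\]
and $\pd Y\le s$ if and only if $N^jY=0$ for all $j>s$.

The functors $N^j$ commute with extension of the differential field. Using the fields $K_U$, we see that $\dim N^jM$ is the same at all points of an equation.

Let $H^q(X)=\Ext^q(K,X)$. This is the cohomology of the complex $\Lambda(dx)\otimes X$ with differential $\sum dx_i\wedge D_i$. For finite-dimensional $Q$ we have $\Ext^q(Q,X)=H^q(Q^*\otimes X)$.

\begin{lemma}\label{coh}
Let $Y$ and $S$ be finitely generated and let $P$ be any module.
\begin{enumerate}
\item $\Ext^q(S,Y\otimes P)=0$ for $q<n-\cl S-\pd Y$.
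\item $H^0(Y\otimes P)=\Hom(N^nY,P)$. If $N^nY=0$, then $H^1(Y\otimes P)=\Hom(N^{n-1}Y,P)$. Both identifications are natural in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filtering by order shows that $\CD\otimes P$ is free on the elements $1\otimes p$, where $p$ runs through a basis of $P$. Hence $\pd(Y\otimes P)\le\pd Y$. Since $\Ext^j(S,F)=0$ for projective $F$ and $j<n-\cl S$, dimension shifting gives (1).

Let $F$ be finitely generated and projective. By (1), $H^q(F\otimes P)=0$ for $q<n$. Integration by parts identifies $H^n(F\otimes P)$ with $\Hom(N^0F,P)$, the class of $f\otimes p$ going to $\lambda\mapsto\lambda(f)^*p$. So if $F_\bullet$ is a projective resolution of $Y$, then $H^q(Y\otimes P)$ is the homology of $\Hom(N^0F_\bullet,P)$ in degree $n-q$. Take a resolution of length $n$, or of length $n-1$ when $N^nY=0$.
\end{proof}

In particular, a finite-dimensional $Q$ has $N^nQ\cong Q^*$ and $N^jQ=0$ for $j<n$.

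\begin{lemma}\label{hull}
Let $Y$ be finitely generated and put $N=N^{n-1}Y$.
\begin{enumerate}
\item $Y_{(0)}=0$ if and only if $N^nY=0$.
\item $Y_{(1)}=0$ if and only if $N^nY=0$ and $\dim N<\infty$.
\item If $Y_{(1)}=0$, then $Y$ embeds in a module $\hat Y$ with $\hat Y/Y\cong N^*$ and $\pd\hat Y\le n-2$.
\item If $Y_{(1)}=0$ and $Y\subset Y'$, where $Y'/Y$ is finite-dimensional and $Y'_{(0)}=0$, then $\dim Y'/Y\le\dim N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite-dimensional $P$ we have $\Hom(P^*,Y)=H^0(Y\otimes P)=\Hom(N^nY,P)$. Since $N^nY$ is itself finite-dimensional, (1) follows.

Suppose that $N^nY=0$ and $\dim N<\infty$. For any extension $Y\subset Y'$ with finite-dimensional quotient $Q$ there is an exact sequence
\begin{equation}\label{les}
0\to N^{n-1}Y'\to N\to Q^*\to N^nY'\to0 .
\end{equation}
This gives the bound in (4).

Now let $Q=N^*$, and let $\hat Y$ be the extension whose class in
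\[
\Ext^1(Q,Y)=H^1(Y\otimes N)=\Hom(N,N)
\]
is the identity. By naturality, the connecting map $H^0(Q\otimes P)\to H^1(Y\otimes P)$ is, up to sign, the identity of $\Hom(N,P)$. As $H^0(Y\otimes P)=0$, we get $H^0(\hat Y\otimes P)=0$ for every $P$, and so $N^n\hat Y=0$. Comparing dimensions in \eqref{les} gives $N^{n-1}\hat Y=0$. Thus $\pd\hat Y\le n-2$, and $Y_{(1)}=0$ by Lemma~\ref{coh}(1).

It remains to show that $Y_{(1)}=0$ implies $\dim N<\infty$. Otherwise $P=N/N_{(0)}$ is nonzero. We have $N^nY=N^nP=0$ by (1), so Lemma~\ref{coh}(2) applies to both factors:
\[
0\ne\Hom(N,P)=H^1(Y\otimes P)=\Hom(N^{n-1}P,Y).
\]
Since $\cl N^{n-1}P\le1$, this contradicts $Y_{(1)}=0$.
\end{proof}

It follows that the conditions $Y_{(0)}=0$ and $Y_{(1)}=0$ are preserved by field extensions.

\begin{lemma}\label{frob}
Let the linearization $M$ of a germ be finitely generated.
\begin{enumerate}
\item $dM_{(e)}\subset M_{(e)}\wedge\Lambda^1$ for $e=0,1$.
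\item For large $l$, the algebra $\mL_l$ annihilates $M_{(0)}$. Hence $M_{(0)}=0$ if the germ is irreducible.
\item An equation with $M_{(0)}=0$ is irreducible at very general points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $Y=M/M_{(e)}$. The map $M_{(e)}\to\Lambda^2Y\subset Y\otimes Y$ induced by $\delta$ is $K$-linear and commutes with the $D_i$. By Lemma~\ref{hull}, $Y$ embeds in a finitely generated module of projective dimension at most $n-1-e$. So this map is zero by Lemma~\ref{coh}(1). The other part $\sum dx_i\wedge D_i$ of $d$ clearly has the required property.

(2) By (1), $M_{(0)}$ is a meromorphic Frobenius system on $\CE^l$ for large $l$. It is annihilated by the $X_{i,c}$, and therefore by their brackets.

(3) If $\mL_l$ did not span at generic points, the Frobenius theorem would give a nonconstant function $f$ with $D_if=0$ near some point. There $df$ would span a submodule of class $0$. So for each $l$ the algebra $\mL_l$ spans outside a thin set.
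\end{proof}

Accordingly, we say that an equation has \emph{no first integrals} if $M_{(0)}=0$.

\section{The fundamental algebra of an irreducible germ}

In this section $(\CE,a)$ is any irreducible germ.

\subsection{The definition}

\begin{definition}
An element $\xi$ of $\pi=\pi(\CE,a)$ is a family of vectors $\xi_\tau\in V_\tau$, one for each covering, such that $\varphi_*\xi_\tau=\xi_\sigma$ for every morphism $\varphi\colon\tau\to\sigma$. We put $\mh_\tau=\{\xi\mid\xi_\tau=0\}$.
\end{definition}

By Lemma~\ref{irr}, the irreducible coverings form a directed set, in which $(\tau\times\sigma)^\circ$ dominates $\tau$ and $\sigma$. The graph argument used there shows that a morphism $\tau\to\sigma$ maps $\tau^\circ$ to $\sigma^\circ$. So $\pi$ is the inverse limit of the spaces $V_\tau$ over irreducible $\tau$. It is linearly compact, and the $\mh_\tau$ form a base of neighbourhoods of zero. The transition maps are surjective, so $\pi/\mh_\tau=V_\tau$ for irreducible $\tau$.

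To define the bracket, let $B$ be a finite-dimensional local commutative $\Com$-algebra. Analytic functions of $w$ extend to $B$-valued arguments by Taylor's formula, and this extension preserves brackets of vector fields. So for $\tau$ of rank $m$ and any $m$-tuple $p$ of nilpotent elements of $B$, the equations of $\tau$ with $w\in B^m$ define a covering $\tau^B$ with base point $p$. The construction is functorial in $\tau$ and in $B$. Denote by $\xi(p)\in B^m$ the value of $\xi$ on this covering.

Take $B=\Com[w]/(w)^k$ and $p=w$. As $k$ grows, the values $\xi(p)$ define a formal vector field $\hat\xi_\tau$ on $W$. Every $p$ is the image of one of these points under a homomorphism, so $\xi(p)=\hat\xi_\tau(p)$ for all $B$ and $p$. In particular $\hat\xi_\tau(0)=\xi_\tau$, and the fields $\hat\xi_\tau$ are related by all morphisms. Since $(\tau^B)^{B'}=\tau^{B\otimes B'}$, the formal field attached to $\tau^B$ is the extension of $\hat\xi_\tau$. Put
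\[
[\xi,\eta]_\tau=[\hat\xi_\tau,\hat\eta_\tau](0).
\]
This is an element of $\pi$. Applying the definition to the coverings $\tau^B$, we see that its formal field on $W$ is $[\hat\xi_\tau,\hat\eta_\tau]$. Thus $\pi$ is a Lie algebra acting formally on every fibre, and $\mh_\tau$ is the isotropy subalgebra. The bracket is continuous because $[\xi,\eta]_\tau$ depends only on $1$-jets.

Let $q\colon\CE\to\CE'$ be a morphism of irreducible germs. Pullback of coverings commutes with $\tau\mapsto\tau^B$. So $(q_*\xi)_\tau=\xi_{q^*\tau}$ defines a continuous homomorphism of fundamental algebras.

\subsection{Coverings and subalgebras}

A \emph{symmetry} of $\tau$ is a vertical field commuting with the $\tilde D_i$. As in \cite{Ig06}, an irreducible covering is \emph{regular} if its symmetries act freely and transitively on the fibres.

\begin{theorem}\label{galois}
The map $\tau\mapsto\mh_\tau$ is a bijection from isomorphism classes of irreducible coverings to open subalgebras of $\pi(\CE,a)$. For irreducible $\tau$ and $\sigma$ the following holds.
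\begin{enumerate}
\item A morphism $\tau\to\sigma$ exists if and only if $\mh_\tau\subset\mh_\sigma$.
\item $\tau_*$ maps the fundamental algebra of $\tilde\CE$ isomorphically onto $\mh_\tau$.
\item The symmetry algebra of $\tau$ is isomorphic to the normalizer of $\mh_\tau$ modulo $\mh_\tau$. In particular, $\tau$ is regular if and only if $\mh_\tau$ is an ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity is clear. The subalgebra of $(\tau\times\sigma)^\circ$ is $\mh_\tau\cap\mh_\sigma$. If this equals $\mh_\tau$, then the submersion $(\tau\times\sigma)^\circ\to\tau$ is an isomorphism, and we get a morphism $\tau\to\sigma$. Injectivity of $\tau\mapsto\mh_\tau$ follows.

We note a consequence. Let $\tau'\to\tau$ be a morphism from any covering with $\mh_\tau\subset\mh_{\tau'}$. Then there is a morphism $\tau\to\tau'^\circ$, and by Lemma~\ref{irr}(2) it is a section of $\tau'\to\tau$.

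To prove surjectivity, let $\mh$ be an open subalgebra, and choose an irreducible $\tau$ with $\mh_\tau\subset\mh$. Put $s=\dim\mh/\mh_\tau$. The $s$-planes tangent to the fibres of $\tau$ form a covering. It is a quotient of an open part of $\tau^B$ for $B=\Com\oplus\Com^s$ with $(\Com^s)^2=0$, so $\pi$ acts on its fibre by the natural lifts of the fields $\hat\xi_\tau$. The plane $\mh/\mh_\tau$ is fixed by $\mh_\tau$. The resulting section is a vertical distribution $\CP$ on $\tilde\CE$ that is invariant under the $\tilde D_i$ and, on $W$, under all $\hat\xi_\tau$.

For $\xi,\eta\in\mh$ choose sections $P_\xi,P_\eta$ of $\CP|_W$ with values $\xi_\tau,\eta_\tau$ at $0$. The bracket of $\hat\xi-P_\xi$ and $\hat\eta-P_\eta$ vanishes at $0$. Hence
\begin{equation}\label{br}
[P_\xi,P_\eta](0)=[\hat\xi,P_\eta](0)+[P_\xi,\hat\eta](0)-[\hat\xi,\hat\eta](0),
\end{equation}
and all three terms on the right lie in $\CP(0)$. So the Frobenius tensor of $\CP$ vanishes at the base point. This tensor is invariant under the $\tilde D_i$, so its components generate a stable ideal. By Lemma~\ref{irr}(3) it is zero. The leaf space of $\CP$ is therefore a covering $\sigma$ with $\mh_\sigma=\mh$. It is irreducible because $\pi\to V_\sigma$ is onto.

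(2) The irreducible coverings of $\tilde\CE$ are the irreducible coverings $\sigma$ of $\CE$ that dominate $\tau$. The fibre of such a $\sigma$ over $\tilde\CE$ has tangent space $\mh_\tau/\mh_\sigma$, and $\tau_*$ is the inverse limit of these identifications.

(3) Symmetries are the sections of the vertical tangent covering $\tau^{\Com[\varepsilon]}\to\tau$ that are morphisms. Such a section with value $\eta_\tau$ exists exactly when $\mh_\tau$ fixes this vector, that is, when $[\mh_\tau,\eta]\subset\mh_\tau$. It is unique and commutes with all $\hat\xi_\tau$. Now \eqref{br}, applied to two symmetries, shows that minus the evaluation at $0$ is an isomorphism of Lie algebras.
\end{proof}

\begin{remark}\label{compare}
Suppose that $\CE$, or its translation-invariant version, has fundamental algebras $\mathfrak f_k$ in the sense of \cite{Ig06}. Then every covering comes from an action of some $\mathfrak f_k$, morphisms are morphisms of actions, and irreducible coverings come from transitive actions. So $\varprojlim\mathfrak f_k$ maps to $\pi(\CE,a)$, and $\pi(\CE,a)$ is its completion with respect to the isotropy subalgebras of actions. This completion is therefore independent of coordinates.
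\end{remark}

\section{Finite-dimensional fundamental algebras}

The goal of this section is Theorem~\ref{main}. Let $\CE$ be an equation with $M_{(1)}=0$, and put $N=N^{n-1}M$ and $r=\dim N$. We work over a field $K_U$. Let $\hat M\supset M$ be given by Lemma~\ref{hull}(3), and put $Q=\hat M/M$.

\subsection{Extension of the differential}

\begin{lemma}\label{extend}
The operator $\delta$ extends to an antiderivation of the exterior algebra $\Lambda\hat M$ that commutes with the $D_i$ and has square zero.
\end{lemma}

\begin{proof}
For $p\ge1$, the module $\Lambda^p\hat M$ is a direct summand of $\hat M\otimes\hat M^{\otimes(p-1)}$. So by Lemma~\ref{coh}(1),
\begin{equation}\label{van}
\Hom(Q,\Lambda^p\hat M)=\Ext^1(Q,\Lambda^p\hat M)=0 .
\end{equation}
Choose any extension $\delta_0\colon\hat M\to\Lambda^2\hat M$ of $\delta$ satisfying $\delta_0(f\omega)=\delta f\wedge\omega+f\delta_0\omega$. Since $D_i\delta f=\delta D_if$, the commutators $c_i=[D_i,\delta_0]$ are $K$-linear. They vanish on $M$, so $c_i\in Q^*\otimes\Lambda^2\hat M$. The Jacobi identity gives $D_ic_j=D_jc_i$. By \eqref{van} there is $c\in Q^*\otimes\Lambda^2\hat M$ with $c_i=D_ic$.

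The operator $\delta_0-c$ commutes with the $D_i$ and defines an antiderivation. Its square is a derivation that vanishes on $K$ and on $M$. It thus induces a homomorphism $Q\to\Lambda^3\hat M$, which is zero by \eqref{van}.
\end{proof}

Hence $d=\sum dx_i\wedge D_i+\delta$ is a differential on $\Lambda(dx)\otimes\Lambda\hat M$ that extends the de Rham differential. Let $\theta=(\theta^1,\dots,\theta^r)$ be elements of $\hat M$ lifting a basis of $Q$. Then
\begin{equation}\label{struct}
d\theta=c(\theta,\theta)+\Gamma\wedge\theta+\Omega,
\end{equation}
where $c$, $\Gamma$ and $\Omega$ consist of functions, $1$-forms and $2$-forms on $U$. There are finitely many of them, so they are defined on a finite jet manifold and are holomorphic outside a thin set.

\subsection{The universal zero-curvature representation}

\begin{lemma}\label{radial}
On a ball where $c$, $\Gamma$ and $\Omega$ are holomorphic, there are an invertible matrix function $g$ and a column of $1$-forms $\eta$ such that $\theta'=g\theta+\eta$ satisfies
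\begin{equation}\label{mc}
d\theta'+\tfrac12[\theta',\theta']=0
\end{equation}
for a Lie algebra structure $\mg$ on $\Com^r$.
\end{lemma}

\begin{proof}
Let $\iota$ be contraction with the Euler field of the ball, extended by $\iota\theta=0$, and let $L=d\iota+\iota d$. Then $L\theta=(\iota\Gamma)\theta+\iota\Omega$. So $L\theta'=0$ is equivalent to
\[
Lg=-g\,\iota\Gamma,\qquad L\eta=-g\,\iota\Omega .
\]
The first equation is a regular linear ODE along rays, and we solve it with $g=1$ at the centre. The second has a solution because $L$ multiplies a $p$-form with homogeneous coefficients of degree $j$ by $j+p$.

Now $L\,d\theta'=0$. In the analogue of \eqref{struct} for $\theta'$ this means $Lc'=0$, $L\Gamma'=0$ and $L\Omega'=0$. Hence $c'$ is constant and $\Gamma'=0$, $\Omega'=0$. The Jacobi identity follows from $d^2=0$.
\end{proof}

At each point of the ball, $c$ differs from $c'$ by a change of basis. The complement of a thin set in $U$ is connected, so the isomorphism class of $\mg$ does not depend on the ball.

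Write $\theta'=\vartheta+\sum A_i\,dx_i$, where $\vartheta\in\hat M\otimes_\Com\mg$ and the $A_i$ are $\mg$-valued functions. The terms of \eqref{mc} containing the $dx_i$ give
\begin{gather}
D_iA_j-D_jA_i+[A_i,A_j]=0,\label{zcr}\\
D_i\vartheta=\delta A_i-[A_i,\vartheta].\label{lin}
\end{gather}
So the $A_i$ form a ZCR. Each action $\rho$ of $\mg$ by vector fields on a germ $W$ then defines a covering $\tau(\rho)$, with $\tilde D_i=D_i+\rho(A_i)$.

\begin{theorem}\label{main}
Let $\CE$ be an equation in $n\ge2$ independent variables such that $N^nM=0$ and $N=N^{n-1}M$ has finite dimension $r$. Then $\dim\pi(\CE,a)\le r$ at every point where $\CE$ is irreducible. Moreover, there is a Lie algebra $\mg$ of dimension $r$ such that near a very general point $a$ there is a $\mg$-valued ZCR $A_1,\dots,A_n$ with the following properties.
\begin{enumerate}
\item $\pi(\CE,a)\cong\mg$, and $N$ is the module $K\otimes_\Com\mg$ with the action $D_i+\ad A_i$.
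\item Every covering of $(\CE,a)$, irreducible or not, is isomorphic to $\tau(\rho)$ for an action $\rho$ of $\mg$.
\item The morphisms $\tau(\rho)\to\tau(\rho')$ are exactly the maps $\mathrm{id}\times\psi$, where $\psi$ is a morphism of actions.
\end{enumerate}
\end{theorem}

\begin{proof}
An irreducible covering has $\tilde M_{(0)}=0$ by Lemma~\ref{frob}(2). Lemma~\ref{hull}(4), applied to \eqref{seq}, bounds its rank by $r$. Hence $\dim\pi\le r$.

Let $a$ be a point where $\CE$ is irreducible and Lemma~\ref{radial} applies. The description of $N=Q^*$ follows from \eqref{lin}.

\emph{The principal covering.} Let $G$ be a Lie group with Lie algebra $\mg$. Let $\tau$ be the covering $\tilde\CE=\CE\times G$ with base point $(a,e)$, defined by the action of $\mg$ by left-invariant fields. If $\omega$ is the left Maurer--Cartan form, then $\tilde M$ is spanned by $M$ and the components of $\omega-\sum A_i\,dx_i$. Since $\omega$ satisfies \eqref{mc}, these components satisfy \eqref{lin}. Thus
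\[
\tilde M\cong\tilde K\otimes\hat M,\qquad\pd\tilde M\le n-2 .
\]
In the same way, the conormal module of $Z=\tau^\circ$ is a finite-dimensional submodule of $K_Z\otimes\hat M$, and so it is zero. Therefore $\tau$ is irreducible. Its rank is $r$, so $\dim\pi=r$ and $\mh_\tau=0$.

\emph{Trivialization.} Let $\sigma$ be any covering of $\CE$, with fibre $W$ of dimension $m$. Regard $\sigma\times\tau$ as a covering of $\tilde\CE$. Since $\pd\tilde M\le n-2$, its sequence \eqref{seq} splits by Lemma~\ref{coh}(1). Its linearization therefore has a submodule of dimension $m$.

By Lemma~\ref{frob}(2), for large $l$ the span of the algebra $\mL_l$ of $\sigma\times\tau$ has codimension at least $m$ everywhere. Near the base point this span projects onto the tangent space of $\CE^l\times G$, because $\tau$ is irreducible. So it has constant codimension $m$ and is transverse to $W$. The Frobenius theorem gives first integrals
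\[
\Phi(z,g,w)\in W,\qquad\Phi(a,e,w)=w .
\]
Since $\tilde\CE$ is irreducible, every first integral of $\sigma\times\tau$ is a function of $\Phi$.

\emph{Descent.} For $v\in\mg$, the right-invariant field $v^R$ commutes with the total derivatives. So $v^R\Phi$ consists of first integrals, and $v^R\Phi=-\rho(v)(\Phi)$ for a vector field $\rho(v)$ on $W$. As $v\mapsto-v^R$ is a homomorphism, $\rho$ is an action. Take $w'=\Phi(z,e,w)$ as new fibre coordinates of $\sigma$. Left- and right-invariant fields agree at $e$, so at $g=e$ the vanishing of the total derivatives of $\Phi$ reads
\[
\partial w'/\partial x_i=\rho(A_i)(w').
\]
This proves (2).

For $\sigma=\tau(\rho)$ we have $\Phi=g\cdot w$, where $\exp v$ acts locally by the flow of $-\rho(v)$. If $\varphi\colon\tau(\rho)\to\tau(\rho')$ is a morphism, then $g\cdot\varphi(z,w)$ is a first integral, so it equals $\psi(g\cdot w)$ for some $\psi$. Putting $g=e$ gives $\varphi=\psi(w)$, and the same identity then says that $\psi$ is equivariant. The converse is clear, and (3) is proved.

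By (2) and (3), the vectors $\rho(v)(0)$ define an element of $\pi$ for each $v\in\mg$. Its formal field on $W$ is $\rho(v)$, because $\tau(\rho)^B$ is the covering of the extended action. We obtain a homomorphism $\mg\to\pi$, and evaluation on $\tau$ shows that it is bijective. In particular, the algebras obtained on overlapping sets $U$ are isomorphic.
\end{proof}

The covering $\CE\times G$ dominates all irreducible coverings and has zero fundamental algebra. We call it the \emph{universal covering}.

\subsection{Examples}

\begin{example}
If $\pd M\le n-2$, then $r=0$, and all coverings are trivial at very general points. A system of differentially independent equations has $\pd M\le1$. For $n\ge3$ we thus recover the triviality of ZCRs proved in \cite{Ma}.
\end{example}

\begin{example}
For $n=2$ and differentially independent equations, $N$ is the module of the adjoint linearized system $\ell^*\psi=0$. If this linear system is of finite type with $r$ parametric derivatives, then the nonlinear system has a universal covering of rank exactly $r$.

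Consider the equation which says that an unknown metric $g$ in two variables has Gaussian curvature $f(x_1,x_2)$. The adjoint system is $\nabla^2\psi+f\psi g=0$, and it implies $\psi\,df=0$. For nonconstant $f$ we get $r=0$, so there are no nontrivial coverings of any rank or order at very general points. For constant $f$ the system is compatible and $r=3$. The universal covering is then the system for a local isometry to the model surface, whose total space is open in a free jet space. For $f\ne0$, all coverings come from actions of $\mathfrak{sl}_2(\Com)$.
\end{example}

\begin{example}
Every finite-dimensional Lie algebra $\mg$ occurs, for every $n\ge2$. Regard \eqref{zcr} as an equation for unknown $\mg$-valued functions $A_i$. Its principal covering is the jet space of maps $\Com^n\to G$, which is irreducible and has free linearization. So the fundamental algebra of this covering is zero, and $\pi\cong\mg$ by Theorem~\ref{galois}.
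\end{example}

\section{Reduction to equations of class one}

Let $\CE$ be any equation without first integrals. Put
\[
T=M_{(1)},\qquad Y=M/T,\qquad r_1=\dim N^{n-1}Y .
\]
Since $Y_{(1)}=0$, the number $r_1$ is finite by Lemma~\ref{hull}.

\subsection{The quotient}

\begin{lemma}\label{quot}
For very general $a$ there are an irreducible germ $(\CE_1,a_1)$ and a submersive morphism $q\colon(\CE,a)\to(\CE_1,a_1)$ with the following properties. The linearization $M_1$ of $\CE_1$ is finitely generated of class at most one, and $q^*M_1$ spans $T$ over $K$.
\end{lemma}

\begin{proof}
Work over $K_U$. Let $F_0$ be a finite-dimensional subspace generating $T$, and put $F_k=\CD_kF_0$. By Lemma~\ref{frob}(1), $dF_0\subset F_c\wedge H_0$ for some $c$ and some finite-dimensional $H_0\subset\Lambda^1$. Put $H=\CD_cH_0$. Applying operators of order at most $k$ and using the Leibniz rule, we get
\begin{equation}\label{dF}
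dF_k\subset F_{k+c}\wedge\Lambda^1,\qquad dF_k\subset F_k\wedge\Lambda^1+T\wedge H .
\end{equation}

The Cauchy system of $F_k$ is the annihilator of the fields $X$ with $\iota_XF_k=0$ and $\iota_XdF_k\subset F_k$. By Cartan's theorem \cite[Ch.~II, \S2]{EDS}, it is a Frobenius system of finite rank, and $F_k$ is invariant under these fields. By \eqref{dF} it lies in $T+H$. Let $C_k$ be the sum of the Cauchy systems of $F_0,\dots,F_k$, and let $C=\bigcup C_k$. Then each $C_k$ is a Frobenius system, $T\subset C$, and $\nu=\dim C/T$ is finite.

Fix a basis of $C$ adapted to the flag $F_0\subset F_1\subset\dots\subset T$. Choose $a$ so that $\CE$ is irreducible at $a$, this basis is holomorphic and independent at $a$, and each $C_k$ is a subbundle near $a$. These are countably many generic conditions.

The first integrals of the $C_k$ give a sequence of functions $y_1,y_2,\dots$ with independent differentials. We take them as coordinates of $\CE_1$. By invariance, each $F_k$ has a basis, independent at $a$, that consists of forms on $\CE_1$. Let $M_1$ be the span of these forms. Among the $y_j$ choose $s_1,\dots,s_\nu$ whose differentials complement $T$ in $C$ at $a$. Let $\nabla_1,\dots,\nabla_\nu$ be the fields on $\CE_1$ that annihilate $M_1$ and satisfy $\nabla_is_j=\delta_{ij}$. They commute because $dT\subset T\wedge\Lambda^1$. On functions of the $y_j$ and on $M_1$ we have
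\begin{equation}\label{chain}
D_i=\sum_j(D_is_j)\nabla_j .
\end{equation}

So $q$ is a morphism. Preimages of subequations are subequations, and hence $\CE_1$ is irreducible. By \eqref{chain}, the submodule of $M_1$ generated by the basis of $F_0$ spans $T$, and thus equals $M_1$. By the first inclusion in \eqref{dF}, each $\nabla_j$ raises the filtration by at most $c$. Since $\dim F_k$ grows at most linearly, $\cl M_1\le1$.
\end{proof}

\begin{remark}
The number $\nu$ can exceed $n$. Take common solutions $U(x,t,s)$ of the KdV equation and its fifth order flow, and restrict them to arbitrary surfaces $s=v(x,t)$ with $v_x\ne0$. The function $v$ and the restrictions of $U,U_x,U_{xx},\dots$ satisfy a system with $n=2$. Its quotient is the pair of flows, with $\nu=3$.
\end{remark}

We impose one more generic condition on $a$. Present $Y$ by the generators $\delta u^j$, and choose a Gr\"obner basis of the relations with leading coefficients $1$. We require its finitely many coefficients to be holomorphic at $a$. By the division algorithm, the image $Y_R$ of $M_R$ in $Y$ is then a free $R$-module, with the standard monomials as a basis.

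\subsection{Comparison of the fundamental algebras}

\begin{theorem}\label{reduction}
Let $\CE$ be an equation without first integrals in $n\ge2$ independent variables, and let $a$ be very general. Then
\[
q_*\colon\pi(\CE,a)\to\pi(\CE_1,a_1)
\]
is surjective, and $\dim\ker q_*\le r_1$. Every irreducible covering of $(\CE,a)$ is a covering of rank at most $r_1$ over the pullback of a covering of $(\CE_1,a_1)$.
\end{theorem}

\begin{proof}
\emph{Surjectivity.} Let $\tau_1$ be an irreducible covering of $\CE_1$, and let $Z=(q^*\tau_1)^\circ$. The linearization of $\tau_1$ spans a submodule of the linearization of $q^*\tau_1$. Along $Z$ the quotient by this submodule is $K_Z\otimes Y$, which has no nonzero finite-dimensional submodule. Hence the conormal module of $Z$ lies in the span of the linearization of $\tau_1$.

Write $Z$ as a graph $w''=h(z,w')$. Then $dh$ is a combination of the $dy_j$ and $dw'$, so $h$ is a function of $y$ and $w'$. The submanifold $w''=h(y,w')$ of $\tau_1$ has its conormal in the linearization, and is therefore a subequation. So it is the whole of $\tau_1$, and $q^*\tau_1$ is irreducible. Thus $\pi(\CE,a)$ maps onto every $V_{\tau_1}$. The image of $q_*$ is dense, and it is closed by linear compactness.

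\emph{The part of class one in a covering.} Let $\tau$ be an irreducible covering of $\CE$ of rank $m$, and put $\tilde T=\tilde M_{(1)}$. Since $(\tilde K\otimes Y)_{(1)}=0$, we have $\tilde T\cap\tilde KM=\tilde KT$. So $\tilde T/\tilde KT$ embeds in $Q_\tau$. Let $m'$ be its dimension. The module $\tilde M/\tilde T$ contains $\tilde K\otimes Y$ with codimension $m-m'$, and Lemma~\ref{hull}(4) gives
\[
m-m'\le r_1 .
\]

We show that $\tilde T/\tilde KT$ is regular at the base point. The image $X$ of $\tilde M_R$ in $\tilde M/\tilde KT$ is a free $\tilde R$-module, being an extension of a free module of rank $m$ by $\tilde R\otimes Y_R$. Let $p\in\Lambda^{m'}X$ be a Pl\"ucker vector of $\tilde T/\tilde KT$ with coprime components. Then $\tilde D_ip=c_ip$, and $c_i\in\tilde R$ by coprimality. The image of $p$ in $\Lambda^{m'}Q_\tau$ is nonzero and satisfies the same equations, so its components generate a nonzero stable ideal. By Lemma~\ref{irr}(3), one of them is a unit. Hence $\tilde T$ is spanned by $T$ and by holomorphic forms $\theta^1,\dots,\theta^{m'}$ whose restrictions to the fibre $W$ are independent at $0$.

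\emph{Descent to $\CE_1$.} By Lemma~\ref{frob}(1), $d\theta^\alpha\in\tilde T\wedge\tilde\Lambda^1$. So for large $k$ the forms $\theta^\alpha$ together with $C_k$ span a Frobenius system, which has constant rank at the base point. Its first integrals are generated by some of the $y_j$ and by $m'$ further functions $w'$, which are independent on $W$. We may now replace the $\theta^\alpha$ by forms
\[
\theta=dw'-\sum_jb_j\,ds_j\in\tilde T
\]
with holomorphic $b_j$. The $ds_j$ are independent modulo $\tilde T$, and
\[
\sum_jdb_j\wedge ds_j=-d\theta\equiv0\pmod{\tilde T}.
\]
By Cartan's lemma, each $db_j$ is a combination of the $ds_i$ and of forms in $\tilde T$. So the $b_j$ are functions of $y$ and $w'$. The same congruence then says that the equations $\partial w'/\partial s_j=b_j$ are compatible on $\CE_1$. They define a covering $\tau_1$.

Since $\theta\in\tilde M$, the functions $w'$ give a submersive morphism $\tau\to q^*\tau_1$ with fibres of dimension $m-m'\le r_1$. For $\xi\in\ker q_*$, the vector $\xi_\tau$ lies in the kernel of its differential. So the image of $\ker q_*$ in every $V_\tau$ has dimension at most $r_1$, and the same bound holds for $\ker q_*$ itself.
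\end{proof}

In particular, if $r_1=0$, then $\CE$ and $\CE_1$ have the same irreducible coverings.

\section{Consequences for Lax pairs and B\"acklund transformations}

A Lax pair with values in a simple Lie algebra and a nonremovable parameter gives a family of regular coverings. The next result shows that such families always come from class one.

\begin{theorem}
In the situation of Theorem~\ref{reduction}, at most $r_1/3$ regular coverings with simple symmetry algebra, counted up to isomorphism, are not pullbacks from $\CE_1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{galois}, such coverings correspond to open ideals $\mathfrak i$ with simple quotient. If $\mathfrak i\supset\ker q_*$, then $q_*\mathfrak i$ is an open ideal, and the covering is the pullback of the corresponding covering of $\CE_1$. Let $\mathfrak i_1,\dots,\mathfrak i_p$ be distinct ideals of this kind that do not contain $\ker q_*$. Then $\pi$ maps onto $\bigoplus_j\pi/\mathfrak i_j$. The image of $\ker q_*$ is an ideal with nonzero projection to each summand, so it is the whole sum. Hence $3p\le r_1$.
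\end{proof}

As in \cite{Ig06}, a \emph{B\"acklund transformation} between $\CE$ and $\CE'$ is a common covering of nonempty open subsets of them. It may change the independent variables. The first part of the following theorem extends the necessary conditions of \cite{Ig06,Ig12} to our setting. The second part is a criterion.

\begin{theorem}
Let $\CE$ and $\CE'$ be equations without first integrals.
\begin{enumerate}
\item If they are connected by a B\"acklund transformation, then $\pi(\CE,a)$ and $\pi(\CE',a')$ have isomorphic open subalgebras for some $a$ and $a'$.
\item Suppose that both satisfy the hypothesis of Theorem~\ref{main}. Then they are connected by a B\"acklund transformation if and only if their universal coverings at some points $a$ and $a'$ have isomorphic total spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tilde\CE$ be a common covering. Preimages of thin sets are thin, so some point of $\tilde\CE$ has very general images $a$ and $a'$. The smallest subequation $Z$ through this point is an irreducible covering of both germs. Theorem~\ref{galois}(2) gives (1).

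In case (2), the universal covering of $(\CE,a)$ covers $Z$. So it is an irreducible covering of $(\CE',a')$ with zero fundamental algebra, and by Theorem~\ref{galois} it is the universal covering of $(\CE',a')$.

Conversely, an isomorphism of the total spaces and its inverse are determined by finitely many functions, namely the images of the independent variables, the unknowns and the fibre coordinates. They are therefore defined on open sets, and the common total space is a B\"acklund transformation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bj} J.-E.~Bj\"ork. \emph{Rings of Differential Operators}. North-Holland, Amsterdam, 1979.

\bibitem{EDS} R.~L.~Bryant, S.~S.~Chern, R.~B.~Gardner, H.~L.~Goldschmidt, and P.~A.~Griffiths. \emph{Exterior Differential Systems}. Springer, New York, 1991.

\bibitem{Ch} J.~Chrastina. On formal theory of differential equations III. \emph{Math. Bohem.} \textbf{116} (1991), 60--90.

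\bibitem{Ig06} S.~Igonin. Coverings and fundamental algebras for partial differential equations. \emph{J. Geom. Phys.} \textbf{56} (2006), 939--998; arXiv:nlin/0301042.

\bibitem{Ig12} S.~Igonin. Higher jet prolongation Lie algebras and B\"acklund transformations for $(1+1)$-dimensional PDEs. arXiv:1212.2199.

\bibitem{IgP} S.~Igonin. Preprint on a system of Lie algebras associated with an analytic PDE. Utrecht University Repository, dspace.library.uu.nl/handle/1874/197291.

\bibitem{IM} S.~Igonin and G.~Manno. On Lie algebras responsible for zero-curvature representations and B\"acklund transformations of $(1+1)$-dimensional scalar evolution PDEs. arXiv:1804.04652.

\bibitem{KMS} I.~Kol\'a\v r, P.~W.~Michor, and J.~Slov\'ak. \emph{Natural Operations in Differential Geometry}. Springer, Berlin, 1993.

\bibitem{KV} I.~S.~Krasilshchik and A.~M.~Vinogradov. Nonlocal trends in the geometry of differential equations. \emph{Acta Appl. Math.} \textbf{15} (1989), 161--209.

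\bibitem{Mac} K.~C.~H.~Mackenzie. \emph{General Theory of Lie Groupoids and Lie Algebroids}. Cambridge Univ. Press, 2005.

\bibitem{Ma} M.~Marvan. On zero-curvature representations of partial differential equations. \emph{Differential Geometry and its Applications (Opava, 1992)}, 103--122. Silesian Univ., Opava, 1993.

\bibitem{Na} T.~Nagano. Linear differential systems with singularities and an application to transitive Lie algebras. \emph{J. Math. Soc. Japan} \textbf{18} (1966), 398--404.

\bibitem{Po} J.-F.~Pommaret. Relative parametrization of linear multidimensional systems. arXiv:1212.4590.

\bibitem{Ve} A.~Verbovetsky. Notes on the horizontal cohomology. \emph{Contemp. Math.} \textbf{219} (1998), 211--231; arXiv:math/9803115.

\bibitem{Vi} A.~M.~Vinogradov. What are symmetries of nonlinear PDEs and what are they themselves? arXiv:1308.5861.

\end{thebibliography}
\end{document}
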